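# Almost all graphs are not normal

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is normal if it has a cover by cliques and a cover by stable sets such that every clique of the first cover meets every stable set of the second. We prove that $G(n,1/2)$ is not normal with high probability, answering a question recorded by Gajser and Mohar. More generally, we show that $G(n,p)$ ceases to be normal at average degree $(\log n)^{1+o(1)}$ and remains non-normal up to $p=1/2$.

## 1. Introduction

A *normal cover* of a graph $G$ is a pair $(\mathcal C,\mathcal S)$, where $\mathcal C$ is a family of cliques covering $V(G)$, $\mathcal S$ is a family of stable sets covering $V(G)$, and $C\cap S\ne\emptyset$ for all $C\in\mathcal C$ and $S\in\mathcal S$. A graph with such a cover is *normal*. Körner [7] introduced this class and proved that it contains the perfect graphs.

Normality is not hereditary, so finding an induced $C_5$ does not show that a random graph is not normal. Gajser and Mohar [4] state the normality of $G(n,p)$ as an unresolved question. The previous results closest to it are the following.

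* Patakfalvi [9] proved that line graphs of cubic graphs are normal. Changiz Rezaei, Hosseini and Mohar [1] proved that random $d$-regular graphs are normal with high probability (whp) for each fixed $d\ge3$.
* Harutyunyan, Pastor and Thomassé [5] disproved the Normal Graph Conjecture of De Simone and Körner [2]. Their non-normal graphs come from $G(n,n^{-0.9})$, and their argument relies on the absence of triangles.
* Gajser and Mohar [4] constructed normal graphs with clique and stability numbers $O(\log n)$. They also constructed normal covers all of whose sets have size below $0.87\log_2 n$. Thus the small cliques and stable sets of $G(n,1/2)$ are not in themselves an obstruction.

We settle the question whenever $n\min(p,1-p)\to\infty$, apart from a window of relative width about $(\log\log n)^3$. Logarithms are natural.

**Theorem.** There is an absolute constant $C_0$ such that the following holds for $p=p(n)$ and $d=n\min(p,1-p)$.

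1. If $d\ge C_0\log n\log\log n$, then whp $G(n,p)$ is not normal. In particular, almost all graphs are not normal.
2. If $d\to\infty$ and $d=o\big(\log n/(\log\log n)^2\big)$, then whp $G(n,p)$ is normal.

The condition $d\to\infty$ cannot be dropped. For constant $d>0$, the graph $G(n,d/n)$ has a $C_5$ component with probability bounded away from zero.

Graph entropy satisfies $H(G,P)+H(\overline G,P)\ge H(P)$. Equality holds for some nowhere-vanishing distribution $P$ exactly when $G$ is normal [8]. This gives the following consequence.

**Corollary.** Almost every graph $G$ satisfies $H(G,P)+H(\overline G,P)>H(P)$ for every nowhere-vanishing distribution $P$.

The main case is the dense one, treated in Section 3. From a normal cover we extract a rule that finds a clique inside a random set $X$, and a rule that finds a stable set outside a random set $Z$. When $X$ and $Z$ are independent, the two outputs almost always meet. A rank argument combined with hypercontractivity shows that they still meet when $X$ and $Z$ are very strongly correlated. We can even take $X\subseteq Z$, which is absurd. Sections 4 and 5 treat smaller $p$, and Section 6 proves part 2.

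## 2. Preliminaries

Normality is invariant under complementation, so assume $p\le1/2$. Throughout, $G=G(n,p)$ has vertex set $V$, $n$ is large, and
$$L=\log n,\qquad d=np\to\infty,\qquad \lambda=\log d,\qquad a=3\lambda/p .$$
The usual first moment bound gives $\alpha(G)\le a$ whp. Given a normal cover, we fix for each vertex $v$ sets $C_v\in\mathcal C$ and $S_v\in\mathcal S$ containing $v$. We often use that a clique and a stable set share at most one vertex.

If $Y$ is binomial with mean $\mu$, then
$$\Pr(Y\ge2\mu+t)\le e^{-t},\qquad \Pr(Y\le \mu/2-t)\le e^{-t},\qquad \Pr(Y\ge t)\le(e\mu/t)^t. \tag{1}$$

Let $\mu_s$ be the law of a random subset of a given ground set that contains each element independently with probability $s$. A *$\theta$-thinning* of a set keeps each of its elements independently with probability $\theta$.

A *test* consists of a set $K\subseteq V$ with $|K|\le n/2$ and a family $\mathcal E\subseteq2^K$, which may depend on $G[K]$. Its *count* is the number of vertices $v\notin K$ with $N(v)\cap K\in\mathcal E$.

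**Lemma 1.** For any list of $M$ tests fixed in advance, whp all of them satisfy
$$\tfrac n4\mu_p(\mathcal E)-\log(Mn)\ \le\ \text{count}\ \le\ 2n\mu_p(\mathcal E)+\log(Mn).$$

*Proof.* Given $G[K]$, the count is binomial with mean $(n-|K|)\mu_p(\mathcal E)$. Apply (1) and a union bound. ∎

## 3. The dense range: $L^{-50}\le p\le1/2$

### 3.1 Three lemmas

The first lemma adapts the coding argument of Paturi, Pudlák and Zane [10], which Traxler [11] used to bound influences.

**Lemma 2.** Let $\mathcal A$ be a family of nonempty sets of size at most $w$. Let $\mathcal D$ consist of the sets containing no member of $\mathcal A$, and put $h(s)=-\log\mu_s(\mathcal D)$. Then $h(\theta p)\ge\theta^{2w}h(p)$ for $0<\theta\le1$ and $p\le1/2$.

*Proof.* Let $s\le1/2$, and let $Y$ have law $\mu_s$ conditioned on $\mathcal D$. Call $x$ *blocked* if $Y\cup\{x\}\notin\mathcal D$, and let $b$ be the expected number of blocked elements. Russo's formula gives $h'(s)=b/(1-s)\le 2b$.

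The relative entropy of $Y$ with respect to $\mu_s$ is $h(s)$. Expand it by the chain rule, revealing the coordinates in a uniformly random order. If $x$ is blocked, then $x\in A\subseteq Y\cup\{x\}$ for some $A\in\mathcal A$. With probability at least $1/w$, the element $x$ comes last in $A$. In that case the earlier coordinates force $x\notin Y$, so $x$ contributes $\log\frac1{1-s}\ge s$. All other contributions are nonnegative.

Hence $h(s)\ge sb/w$, and so $h'(s)\le2wh(s)/s$. Thus $h(s)/s^{2w}$ is nonincreasing on $(0,1/2]$. ∎

Call a pair $(X,Z)$ of finite-valued random variables *$\kappa$-noisy* if, for every set $\mathcal E$ of values of $X$,
$$\mathbb E\big[\Pr(X\in\mathcal E\mid Z)^2\big]\le\Pr(X\in\mathcal E)^{1+\kappa}.$$

**Lemma 3.** Let $Z\sim\mu_r$, and let $X$ be a $\theta$-thinning of $Z$, where $s=\theta r\le1/2$. Then $(X,Z)$ is $\kappa$-noisy with $\kappa=c_0(1-\theta)/\log(1/s)\le 1/2$, where $c_0>0$ is an absolute constant.

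*Proof.* Let $T_\rho$ be the noise operator for $\mu_s$, which keeps each coordinate with probability $\rho$ and otherwise resamples it. We use the hypercontractive inequality
$$\|T_{\sqrt\rho}f\|_2\le\|f\|_{1+\rho^{2\gamma}},\qquad \gamma=\frac{1-2s}{\log((1-s)/s)},$$
with $\gamma=1/2$ when $s=1/2$. Here $\gamma$ is the log-Sobolev constant of the two-point space; see [3]. It satisfies $c_0/\log(1/s)\le\gamma\le1/2$.

Two conditionally independent $\theta$-thinnings of $Z$ are $\rho$-correlated samples of $\mu_s$, with $\rho=(\theta-s)/(1-s)\in[0,\theta]$. Therefore
$$\mathbb E\big[\Pr(X\in\mathcal E\mid Z)^2\big]=\|T_{\sqrt\rho}1_{\mathcal E}\|_2^2\le\mu_s(\mathcal E)^{2/(1+\rho^{2\gamma})}.$$
Finally, $2/(1+\rho^{2\gamma})\ge1+(1-\rho^{2\gamma})/2\ge1+\gamma(1-\rho)$. ∎

Let $A$ and $B$ be maps whose values are subsets of a finite set $K$. Call $(\xi,\zeta)$ a *miss* if $A(\xi)\neq\emptyset$ and $A(\xi)\cap B(\zeta)=\emptyset$.

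The next lemma is the key step. It applies the trace–rank inequality to a truncated disjointness matrix, a device that King, Magnan and Palmer [6] used to bound 1-cross intersecting set pair systems. Here the matrix is first smoothed by noise.

**Lemma 4.** Let $(X,Z)$ be $\kappa$-noisy with $0<\kappa\le1$, and let $m$ be a positive integer. Suppose that

* $|A(\xi)\cap B(\zeta)|\le1$ for all $\xi,\zeta$;
* $\mathbb E|A(X)|+\mathbb E|B(Z)|\le k$;
* independent copies of $X$ and $Z$ form a miss with probability at most $4^{-m}$.

Then $(X,Z)$ is a miss with probability at most $2(1+4k/m)\,2^{-\kappa m/4}$.

*Proof.* Put $s_x=\Pr(x\in A(X))+\Pr(x\in B(Z))$ and $K_j=\{x:s_x\ge2^{-j}\}$. Summing two geometric series for each $x$ gives
$$\sum_{j\ge1}\Big(2^{-j}|K_j|+2^j\sum_{x\notin K_j}s_x^2\Big)\le4\sum_xs_x\le4k.$$
Fix $j\in\{m+1,\dots,2m\}$ whose term is at most $4k/m$. Put $D=1+4k/m$ and
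$$\Phi(\xi,\zeta)=1[A(\xi)\ne\emptyset]-|A(\xi)\cap B(\zeta)\cap K_j|.$$
This matrix has entries in $\{0,1\}$ and equals $1$ at every miss. Its rank is at most $|K_j|+1\le D2^j$.

Let $\phi(\zeta)=\mathbb E\,\Phi(X,\zeta)$. If $\Phi(\xi,\zeta)=1$, then either $(\xi,\zeta)$ is a miss or the two sets meet outside $K_j$. Hence
$$\mathbb E\,\phi(Z)\le4^{-m}+\sum_{x\notin K_j}s_x^2\le D2^{-j}. \tag{2}$$

Define the square matrix
$$f(\zeta,\zeta')=\mathbb E[\Phi(X,\zeta')\mid Z=\zeta]\cdot1[\phi(\zeta')\le2^{-j/2}],$$
whose rank is also at most $D2^j$. Let $Z'$ be an independent copy of $Z$. Applying the noise hypothesis to each set $\{\xi:\Phi(\xi,\zeta')=1\}$ gives
$$\mathbb E f(Z,Z')^2\le\mathbb E\big[\phi(Z')^{1+\kappa}\,1[\phi(Z')\le2^{-j/2}]\big]\le D2^{-j}2^{-\kappa j/2}.$$

Every real square matrix satisfies $(\operatorname{tr}M)^2\le\operatorname{rank}(M)\sum M_{uv}^2$. Apply this to the matrix $\sqrt{\nu(\zeta)\nu(\zeta')}\,f(\zeta,\zeta')$, where $\nu$ is the law of $Z$. We obtain
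$$\mathbb E f(Z,Z)\le D2^{-\kappa j/4}.$$
The miss probability is at most $\mathbb E f(Z,Z)+\Pr(\phi(Z)>2^{-j/2})$. By (2), the last term is at most $D2^{-j/2}$. The lemma follows. ∎

### 3.2 From a normal cover to two selection rules

Put
$$J=\frac{L}{\log(1/p)},\qquad w=3J,\qquad \delta=\frac{\log L}{8w},\qquad\theta=1-\delta.$$
Then $J\ge L/(50\log L)$, $\delta\to0$ and $\theta^{2w}\ge L^{-1/2}$. The first moment bound gives $\omega(G)\le w$ whp.

Consider all pairs $(K,q)$, where $K\subseteq V$, $|K|\le a\sqrt n$ and $q:K\to\{0,\frac1n,\dots,1\}$. There are at most $\exp(n^{1/2+o(1)})$ such pairs. For each, we define the following objects from $K$, $q$ and $G[K]$ alone.

* $\mathcal A$ is the family of cliques $A\subseteq K$ with $|A|\le w$ and $q(A):=\sum_{x\in A}q(x)\ge1-n^{-1/3}$.
* For $X\subseteq K$, $A(X)$ is the lexicographically first member of $\mathcal A$ contained in $X$, or $\emptyset$ if there is none.
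* $\mathcal B$ is the family of stable sets $B\subseteq K$ with $|B|\le a$ and
$$\Pr_{X\sim\mu_{\theta p}}\big(A(X)\ne\emptyset,\ A(X)\cap B=\emptyset\big)\le n^{-1/6}.$$
* For $Z\subseteq K$, $B(Z)$ is the first member of $\mathcal B$ disjoint from $Z$, or $\emptyset$ if there is none.

Let $\mathcal E_1$ be the family of sets containing no member of $\mathcal A$. Let $\mathcal E_2$ be the family of sets meeting every member of $\mathcal B$. Whp Lemma 1 holds for all the tests $(K,\mathcal E_1)$ and $(K,\mathcal E_2)$, with error term $n^{1/2+o(1)}$. Fix such a graph $G$ with $\alpha(G)\le a$ and $\omega(G)\le w$, and suppose that it has a normal cover.

Take
$$q(x)=\tfrac1n|\{v:x\in S_v\}|,\qquad K=\{x:q(x)\ge n^{-1/2}\}.$$
Since $q(V)\le a$, we have $|K|\le a\sqrt n$. For any clique $A$, the number $q(A)$ is exactly the proportion of the sets $S_v$ that meet $A$.

In particular $q(C_v)=1$, so $q(C_v\cap K)\ge1-wn^{-1/2}$ and $C_v\cap K\in\mathcal A$. For $v\notin K$ this clique lies in $N(v)$. Thus $\mathcal E_1$ has count zero, and $\mu_p(\mathcal E_1)\le n^{-1/3}$. Lemma 2 gives
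$$\Pr_{X\sim\mu_{\theta p}}(A(X)=\emptyset)\le e^{-\sqrt L/3}. \tag{3}$$

Each member of $\mathcal A$ is disjoint from at most a proportion $n^{-1/3}$ of the sets $S_v$. By Markov's inequality, $S_v\cap K\in\mathcal B$ for all but $n^{5/6}$ vertices $v$. Since $S_v$ avoids $N(v)$, the count of $\mathcal E_2$ is at most $n^{5/6}$. Hence $\mu_p(\mathcal E_2)\le5n^{-1/6}$, and so
$$\text{independent }X\sim\mu_{\theta p},\ Z\sim\mu_p\text{ form a miss with probability at most }6n^{-1/6}. \tag{4}$$
Moreover $|A(X)\cap B(Z)|\le1$ always, since $A(X)$ is a clique and $B(Z)$ is stable.

### 3.3 The contradiction

Let $R\sim\mu_{2p}$ be a random subset of $K$. Let $Z$ be a $\frac12$-thinning of $R$, and let $X$ be a $\theta$-thinning of $Z$. Let $X'$ be a $\frac\theta2$-thinning of $R$ that is conditionally independent of $Z$ given $R$. Then $Z\sim\mu_p$ and $X,X'\sim\mu_{\theta p}$.

We apply Lemma 4 twice. (For $p=1/2$ we have $R=K$, and the first application is unnecessary.)

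By Lemma 3, $(X',R)$ is $\kappa$-noisy with $\kappa=\Omega(1/\log(1/p))$. By conditional independence and Jensen's inequality, so is $(X',Z)$. Apply Lemma 4 using (4), with $m=\lfloor L/10\rfloor$ and $k=w+a\le L^{52}$. This gives
$$\Pr\big((X',Z)\text{ is a miss}\big)\le O(L^{52})\,e^{-\Omega(J)}=e^{-\Omega(J)}. \tag{5}$$

Given $Z$, each element outside $Z$ lies in $R$ with probability $p/(1-p)\le2p$. Hence $\mathbb E|B(Z)\cap R|\le2pa\le6L$. By this bound, (3), (5) and Markov's inequality, we can fix a value of $R$ for which, conditionally,
$$\mathbb E|B(Z)\cap R|\le24L,\qquad \Pr(A(X)=\emptyset)=o(1),\qquad \Pr\big((X',Z)\text{ is a miss}\big)\le e^{-\Omega(J)}.$$

Work under this conditioning, and replace $B(Z)$ by $B(Z)\cap R$. This changes no misses, because $A(X),A(X')\subseteq R$. Now $X'$ and $Z$ are independent, and $X'$ has the law of $X$. Also $Z\sim\mu_{1/2}$ on $R$, so $(X,Z)$ is $\Omega(\delta)$-noisy by Lemma 3. Lemma 4, with $m=\Theta(J)$ and $k=O(L)$, gives
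$$\Pr\big((X,Z)\text{ is a miss}\big)\le O(L/J)\,e^{-\Omega(\delta J)}=O(\log L)\,L^{-\Omega(1)}=o(1).$$

However, $A(X)\subseteq X\subseteq Z$ and $B(Z)\cap Z=\emptyset$. So $(X,Z)$ is a miss whenever $A(X)\ne\emptyset$, and this has probability $1-o(1)$. The contradiction proves part 1 in the dense range. ∎

## 4. The middle range: $n^{-3/5}\le p\le L^{-50}$

Whp $G$ has no isolated vertex. By (1) and a union bound, whp all disjoint sets $T,U$ satisfy
$$e(T,U)\le2p|T||U|+2(|T|+|U|)L. \tag{6}$$
Below, Lemma 1 is applied in advance to all possible choices of the sets describing each kind of test.

Suppose that $G$ has a normal cover, and fix $Q\in\mathcal S$. Each $x\in Q$ has a neighbour, so some member of $\mathcal S$ omits $x$. Among these members choose $S^x$ so that $Y_x=S^x\cap N(x)$ is as small as possible. Note that $Y_x\cap Q=\emptyset$. Put
$$Q_t=\{x\in Q:|Y_x|>t\},\qquad t_1=p^{-1/2},\qquad t_2=p^{-3/5}.$$

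We claim that for $t\in\{t_1,t_2\}$,
$$n(1-p)^{|Q_t|}=O(atL). \tag{7}$$
Let $K=Q\cup\bigcup_{x\in Q\setminus Q_t}Y_x$, so that $|K|\le2at=o(n)$. Let $\mathcal E$ consist of the subsets of $K$ that avoid $Q_t$ and contain no pair $\{x,y\}$ with $x\in Q\setminus Q_t$ and $y\in Y_x$. There are $\exp(O(atL))$ possible tests of this form, and
$$\mu_p(\mathcal E)\ge(1-p)^{|Q_t|}(1-atp^2)\ge\tfrac12(1-p)^{|Q_t|}.$$

The count of this test is zero. Indeed, suppose $v\notin K$ has no neighbour in $Q_t$. Then $C_v$ meets $Q$ in some $x\notin Q_t$, and it meets $S^x$ in some $y\in Y_x$. Both are neighbours of $v$. Lemma 1 now gives (7).

Since $at_2L=o(n)$, (7) lets us choose $P\subseteq Q_{t_2}$ with $|P|=\lceil1/p\rceil$. Put $Y=\bigcup_{x\in P}Y_x$. Then $e(P,Y)\ge p^{-8/5}$, so (6) gives
$$|Y|=\Omega(p^{-8/5}/L). \tag{8}$$

For $x\in P$ let $R_x=Q_{t_1}\setminus S^x$. By the minimal choices made above, every vertex of $R_x$ has more than $t_1$ neighbours in $S^x$. By (6), $e(R_x,S^x)=O(L^2/p)$. Hence
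$$|R_x|=O(L^2p^{-1/2})=o(1/p).$$

Consider the test on $Q_{t_1}$ given by
$$\mathcal E'=\{X: x\in X\subseteq R_x\text{ for some }x\in P\}.$$
It counts every vertex of $Y$, since a vertex of $Y_x$ is adjacent to $x$ and to no vertex of $S^x$. By (7),
$$n\mu_p(\mathcal E')\le n\sum_{x\in P}p(1-p)^{|Q_{t_1}|-|R_x|}=O(L^2p^{-3/2}).$$
There are $\exp(O(L^3p^{-3/2}))$ choices of $Q_{t_1}$, $P$ and $(R_x)_{x\in P}$. Lemma 1 therefore gives $|Y|=O(L^3p^{-3/2})$.

Together with (8), this yields $p^{-1/10}=O(L^4)$. This contradicts $p\le L^{-50}$. ∎

## 5. The sparse range: $C_0L\log L\le d\le n^{2/5}$

Here we refine the reachability argument of [5]. Put
$$b=\Big\lfloor\frac1{3p}\Big\rfloor,\quad m=\lceil\log_2n\rceil,\quad c_1=\frac1{4000},\quad D=\frac{c_1d}m,\quad t_0=\frac D{20np^2}.$$
We have $d/\lambda\ge C_0L/2$. Thus $D/\lambda$ exceeds any prescribed constant if $C_0$ is large enough.

Whp the maximum degree is at most $2d$ and the following three statements hold.

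**(i)** *Every set of at most $a$ vertices meets at most $n^{0.95}$ triangles.*

For $d\le n^{0.1}$, apply Markov's inequality to the total number of triangles. For larger $d$, (1) shows that whp each vertex lies in at most $4d^2p+2L$ triangles, and $a(4d^2p+2L)\le n^{0.9+o(1)}$.

**(ii)** *Let $|P|=b$ and $r\in\{1,m\}$. Let $T_1,\dots,T_r\subseteq P$ be disjoint, with total size at least $b/4$. Then at least $2c_1n/r$ vertices outside $P$ have exactly two neighbours in $P$, both in the same $T_i$.*

The corresponding test has measure at least $p^2(1-p)^b\sum_i\binom{|T_i|}2\ge1/(450r)$. The logarithm of the number of tests is $O(b\lambda)=O(n/(C_0L))$. Apply Lemma 1.

**(iii)** *If $1\le|T|\le t_0$, then fewer than $D|T|/4$ vertices outside $T$ have at least two neighbours in $T$.*

Write $t=|T|=ut_0$ with $u\le1$. By the last bound in (1), the probability of a failure for some set of size $t$ is at most
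$$\Big[\frac{en}t\Big(\frac{2enp^2t}D\Big)^{D/4}\Big]^t\le\Big[\frac{20ed^2}{Du}\Big(\frac ue\Big)^{D/4}\Big]^t\le\big(20ed^2e^{-D/4}\big)^t.$$
These bounds sum to $o(1)$.

### Reachability

Suppose that $G$ has a normal cover, and fix $Q\in\mathcal S$. For $v\notin Q$, let $\pi(v)$ be the vertex of $C_v\cap Q$. It is a neighbour of $v$, so $|Q|\ge n/(2d+1)\ge b$. Call $v\notin Q$ a *leaf* if $C_v=\{v,\pi(v)\}$. By (i), all but $2n^{0.95}$ vertices outside $Q$ are leaves.

For $x,x'\in Q$, write $x\to x'$ if some leaf $v$ with $\pi(v)=x$ is adjacent to $x'$. Let $R(x)$ be the set of vertices reachable from $x$, including $x$ itself.

If $S\in\mathcal S$ omits $x$, then it contains every leaf $v$ with $\pi(v)=x$. It therefore omits every $x'$ with $x\to x'$, and by induction all of $R(x)$. Each non-isolated $x$ is omitted by some $S\in\mathcal S$. Hence, for every $x\in Q$,
$$\text{at most $a$ leaves $v$ have }\pi(v)\in R(x). \tag{9}$$

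Order $Q$ by nonincreasing $|R(x)|$. Let $v$ be a leaf, and let $x$ be its first neighbour in $Q$. Then $R(x)\subseteq R(\pi(v))$ and $|R(x)|\ge|R(\pi(v))|$, so the two sets are equal. Thus $R(x)$ contains every neighbour of $v$ in $Q$.

Let $P$ consist of the first $b$ vertices of $Q$. Define a multidigraph $\Gamma$ on $P$ as follows: each leaf with exactly two neighbours in $P$ gives an arc from the earlier neighbour to the later one. By the preceding paragraph and (9), for every $x\in P$,
$$\text{at most $a$ arcs of $\Gamma$ have tails reachable from $x$ in }\Gamma. \tag{10}$$
By (ii), any sets $T_1,\dots,T_r$ as in (ii) span at least $c_1n/r$ arcs in total.

### Growth

Let $A_0$ be the set of vertices of out-degree at least $c_1d$ in $\Gamma$. The set $P\setminus A_0$ spans at most $c_1db<c_1n$ arcs, so $|A_0|>3b/4$.

Let $A_{i+1}$ consist of the vertices of $A_i$ that send at least $D$ arcs into $A_i$. The sets $A_i\setminus A_{i+1}$, for $0\le i<m$, span at most $Db<c_1n/m$ arcs in total. They therefore cannot cover $A_0$, and we may choose $x\in A_m$.

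Let $U_i$ be the set of vertices of $A_i$ reachable from $x$ in $\Gamma$. Then $x\in U_m\subseteq\dots\subseteq U_0$, and $U_i$ spans at least $D|U_{i+1}|$ arcs. If $|U_0|\le t_0$, then (iii) gives $|U_i|>4|U_{i+1}|$ for all $i<m$. This would give $|U_0|>4^m>n$.

Hence $|U_0|>t_0$. The number of arcs with tails in $U_0$ is then at least
$$c_1dt_0=\frac{c_1D}{20p}>a,$$
contradicting (10). This completes the proof of part 1. ∎

## 6. Proof of part 2

Given an edge set $F$, call a cycle of odd length $2k+1$ *bad for $F$* if it contains $k$ disjoint edges of $F$. The following is a version of the "nice cover" criterion of De Simone and Körner [2].

**Lemma 5.** If $F\subseteq E(G)$ covers all non-isolated vertices and no cycle is bad for $F$, then $G$ is normal.

*Proof.* Isolated vertices can be taken as singleton cliques and added to every stable set, so assume there are none. It suffices to find, for each vertex $v$, a stable set that contains $v$ and meets every edge of $F$.

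This is a 2-SAT problem, with clauses $\neg u\vee\neg u'$ for $uu'\in E(G)$ and $u\vee u'$ for $uu'\in F$. By the standard implication-graph criterion, it is solvable for every $v$ unless some variable $u$ has a chain of implications to $\neg u$. Such a chain is a closed walk $v_0v_1\dots v_{2k}v_0$ with $v_{2i-1}v_{2i}\in F$ for $1\le i\le k$.

Take a shortest walk of this form, and suppose that $v_i=v_j$ with $i<j\le2k$. If $j-i$ is even, delete the segment between them. If $j-i$ is odd, keep only that segment, starting it at $v_i$ if $i$ is even and at $v_{i+1}$ if $i$ is odd. In each case we get a shorter walk of the same form. So the shortest walk is a bad cycle. ∎

Now let $d\to\infty$ with $d=o(L/(\log L)^2)$. Put $g=\lceil500\lambda d\rceil$, so that $d^{O(g)}=n^{o(1)}$. Call a cycle *short* if its length is at most $g$. Let $U$ be the set of vertices on short cycles. Whp the following hold.

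* **(a)** No connected subgraph on at most $3g$ vertices has more edges than vertices.
* **(b)** The maximum degree is at most $L$, $\alpha(G)\le a$, and $|U|\le n^{0.1}$.
* **(c)** There are at most $nd^5$ oriented paths with at most four edges. At most $n$ three-edge paths contain a vertex of degree greater than $2d$.
* **(d)** Every short cycle has three consecutive edges all of whose ends have a neighbour off the cycle.

These are first moment estimates. A violation of (a) contains a path on $k\le3g$ vertices with two extra edges at its ends, and $\sum_{k\le 3g} k^2d^{k+1}/n=o(1)$. The last count in (c) has expectation $O(nd^3e^{-d/4})$. A $k$-cycle violating (d) has at least $k/4$ vertices with no neighbour off the cycle, so the expected number of such short cycles is at most $\sum_{k\ge3}(2de^{-d/8})^k=o(1)$. The remaining bounds are immediate.

### Exposing the graph

We expose part of $G$ in three stages.

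1. Repeatedly take the first remaining vertex $x$ and put it in $Q$. Expose its neighbours among the remaining vertices, call them its *children*, and remove them together with $x$. This produces an ordered maximal stable set $Q$.
2. For each childless $z\in Q$, examine the pairs $zy$ with $y\notin Q$ in decreasing order of the parent of $y$. Stop at the first edge found.
3. Expose $U$ and all pairs meeting $U$.

Let $F$ be the set of edges found in stages 1 and 2, and let $H$ be the graph of all exposed edges.

Given the exposed information, the unexposed pairs have the product law conditioned on one decreasing event, namely that no short cycle has a vertex outside $U$. By Harris's inequality,
$$\text{any $j$ unexposed pairs are all edges with conditional probability at most }p^j. \tag{11}$$

The set $F$ is a forest covering all non-isolated vertices, and its edges join $Q$ to $V\setminus Q$. Each nontrivial component of $F$, which we call a *piece*, consists of a root in $Q$, its children, and some childless vertices of $Q$ attached to those children. Order the pieces by their roots. The construction ensures that
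$$\text{if $y\notin Q$ is adjacent to $u\in Q$, the piece of $u$ is no earlier than that of }y. \tag{12}$$

Assume (a)–(d). We obtain three bounds, each concerning exposed information only.

* **(E1)** The forest $F$ has at most $nd^5$ oriented paths. This follows from (c), as its paths have at most four edges.
* **(E2)** The number $W$ of paths of odd length in $F$ is at most $8\lambda n$. Indeed, $F$ has at most $n$ edges. Each three-edge path has the form $zyxy'$, with $z$ childless and $x$ a root. By (c), there are at most $2d|Q|+n\le 6\lambda n+n$ of these.
* **(E3)** At most $n^{1/2}$ oriented paths of $H$ meet $U$. Indeed, by (a), distinct short cycles are at distance greater than $11$. So each component of $H$ meeting $U$ lies within distance $5$ of one short cycle, and is unicyclic by (a). The number of paths is thus at most $2(|U|L^6)^2$.

The last argument also shows that every cycle of $H$ is short.

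### The edge cover

We treat the short cycles by a device from [1]. For each short cycle, delete from $F$ the three edges given by (d), if they are present. At each of their ends, add an edge of $G$ leaving the cycle.

The resulting set $F'\subseteq E(H)$ still covers all non-isolated vertices. No short cycle is bad for $F'$, since two of its vertices meet no edge of $F'$ on the cycle. It remains to exclude longer bad cycles.

Such a cycle has a matching in $F'$ that covers all its vertices except one, say $v_0$. It has $j\ge1$ unexposed edges. Deleting them leaves $j$ paths of $H$, which we orient along the cycle. Call one of these paths *ordinary* if it avoids $U\cup\{v_0\}$.

An ordinary path lies in $F$ and has a perfect matching. So it has odd length, and exactly one of its ends is in $Q$. Call it *forward* if it begins in $Q$, and *backward* otherwise.

Consider a run of $i$ consecutive ordinary paths. Since $Q$ is stable, the forward paths precede the backward ones. By (12), the pieces of the forward paths are nondecreasing, and those of the backward paths are nonincreasing. By (a), each piece spans at most one edge outside $F$, so it occurs at most twice in each of these two sequences.

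The number of sequences of $i$ paths obeying these rules is therefore at most
$$\sum_{h=0}^i2^i\binom Wh\binom W{i-h}\le\frac{(4W)^i}{i!}.$$

We now bound the conditional expected number of cycles obeying these rules, for any exposure satisfying (E1)–(E3). By (11), we may give each path weight $p$, for the unexposed edge that follows it. Runs of length $i$ have total weight at most $(32\lambda d)^i/i!$. All runs together, including the empty one, have weight at most
$$\Lambda=e^{32\lambda d}=n^{o(1)}.$$
List each cycle starting from the path that contains $v_0$. If this path avoids $U$, its choices have total weight at most $nd^5p=d^6$.

By (E3), the expected number of cycles meeting $U$ is at most
$$(1+d^6\Lambda)\sum_{r\ge1}(n^{1/2}p\Lambda)^r=o(1).$$

If a long cycle avoids $U$, each of its paths has at most five vertices. It therefore has at least $g/5-1\ge99\lambda d$ ordinary paths, and they form a single run. The expected number of such cycles is at most
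$$d^6\sum_{i\ge99\lambda d}\frac{(32\lambda d)^i}{i!}\le d^6\sum_{i\ge99\lambda d}\Big(\frac{32e}{99}\Big)^i=o(1).$$

Thus whp no cycle is bad for $F'$, and $G$ is normal by Lemma 5. ∎
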